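\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1.25in,left=0.9in,right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\TAP}{\mathsf{TAP}}
\newcommand{\cs}{\mathsf{c}_{\rm samp}}
\newcommand{\co}{\mathsf{c}_{\rm opt}}
\newcommand{\crec}{\mathsf{c}_{\rm rec}}
\newcommand{\bdyn}{\beta_{\rm dyn}}
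\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Hardness of Sampling from Mean-Field Gibbs Measures via\\ Reductions from Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of sampling from Ising and spherical mixed $p$-spin glasses. Existing lower
bounds concern restricted classes of algorithms, such as those that are stable under perturbations of the
disorder. We prove lower bounds for arbitrary algorithms, classical or quantum, by reduction from tensor
PCA at constant signal-to-noise ratio.

If tensor PCA requires exponential time, then so does sampling, even within a small constant normalized
Wasserstein distance, on an open interval around the critical temperature. This holds for every model
with a discontinuous transition, and places the sampling threshold strictly inside the replica-symmetric
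phase. For pure spherical models the lower bound extends to all lower temperatures. For these models we
also prove an unconditional equivalence: approximating the ground state and solving tensor PCA down to its
information-theoretic threshold have exactly the same exponential complexity.

We also give polynomial-time reductions. If tensor PCA is merely not solvable in polynomial time, then no
polynomial-time sampler with inverse-polynomial error reaches past the critical temperature, and no
polynomial-time algorithm finds the ground state of the pure spherical model.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background: Sampling from spin glasses at low temperature}

Let $S_n$ be either the cube $\{-1,+1\}^n$ (the Ising model) or the sphere of radius $\sqrt n$ in $\R^n$
(the spherical model), with uniform probability measure $\nu$. Write $R(x,x')=\la x,x'\ra/n$ for the overlap.
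Given a mixture $\xi(t)=\sum_{p=2}^P c_p^2t^p$ with $\xi(1)=1$, set
\[
\varphi(x)=\big(c_p\,n^{-(p-1)/2}x^{\otimes p}\big)_{2\le p\le P},
\qquad\text{so that}\qquad \la\varphi(x),\varphi(x')\ra=n\,\xi(R(x,x')).
\]
The disorder $G$ is a standard Gaussian vector in the space of tensors containing $\varphi(x)$. The
Hamiltonian and the Gibbs measure at inverse temperature $\beta$ are
\begin{equation}\label{eq:gibbs}
H_G(x)=\la G,\varphi(x)\ra,\qquad
\mu_{G,\beta}(\de x)=\frac{1}{Z_\beta(G)}\,e^{\beta H_G(x)}\,\nu(\de x).
\end{equation}
The free energy $F_n(\beta)=n^{-1}\E\log Z_\beta(G)$ has a limit $F(\beta)\le\beta^2/2$
\cite{Tal06,Che13,Pan14}. Equality holds on an interval $[0,\beta_c]$, the replica-symmetric phase.
We call the model \emph{discontinuous} if
\begin{equation}\label{eq:disc}
\beta_c^2\,\xi''(0)<1 .
\end{equation}
This includes all pure models $\xi(t)=t^p$ with $p\ge3$, and excludes the Sherrington--Kirkpatrick (SK)
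model. In a discontinuous model one expects a dynamical transition at some $\bdyn<\beta_c$. Between the two
points the Gibbs measure should shatter into exponentially many clusters, as has been proved for pure models
with large $p$ in part of this range \cite{AMS25,GJK25}.

We are interested in the values of $\beta$ for which $\mu_{G,\beta}$ can be sampled efficiently, for typical
$G$. El Alaoui, Montanari and Sellke \cite{AMS23} gave a diffusion-based sampler at high temperature, and
the algorithmic side has advanced quickly since. The zero-field SK model can now be sampled throughout its
replica-symmetric phase \cite{Cel24,LSS26,Ope26,HLY26,DHMR26}. Pure spherical models can be sampled up to a
constant fraction of $\bdyn$ \cite{HMP24,HMRW24}.

Much less is known about hardness. It is shown in \cite{AMS23} that algorithms which are \emph{stable} with
respect to $G$ fail under shattering or replica symmetry breaking. The lower bounds for optimization that
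follow from the overlap gap property are of the same kind \cite{GJW24,HS25}. Such results need not
extend to all efficient algorithms. There are easy optimization problems with an overlap gap \cite{LS25}, and
distributions that are easy to sample despite disorder chaos \cite{MS25}. Recently, certain sparse spin glasses
were sampled inside their shattered phase \cite{ZSSJ26}. In view of this last result, the true algorithmic
threshold for sampling is raised as an open question in \cite{DHMR26}.

An unconditional lower bound is out of reach, since $\mathsf P=\mathsf{NP}$ would give an efficient sampler for
the Ising model at every temperature \cite{JVV86}. The natural goal is therefore a reduction from a standard
hard problem. Reductions are known for other tasks: exact computation of the SK partition function
\cite{GK21}, certification \cite{BKW20}, and sampling from every Ising model obeying a spectral bound
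\cite{Kun24}. They are also known for number partitioning and the symmetric perceptron \cite{VV25}. To our
knowledge, there was none for sampling from \eqref{eq:gibbs} or for maximizing $H_G$.

\subsection{Background: Tensor PCA}

In the spiked tensor model one observes
\begin{equation}\label{eq:spiked}
Y=\lambda\,\varphi(x^*)+W,\qquad x^*\sim\nu ,
\end{equation}
where $W$ is an independent copy of $G$, and seeks a vector correlated with $x^*$. For $\xi(t)=t^p$ this is
tensor PCA \cite{MR14}. Its information-theoretic threshold is $\lambda=\beta_c$ \cite{LML17,Che19,JLM20}.

For $p\ge3$, known polynomial-time algorithms need $\lambda$ of order $n^{(p-2)/4}$ \cite{MR14,HSS15}.
This is a basic example of a statistical-computational gap, and hardness in the gap follows from a hypergraph
version of the planted clique conjecture \cite{BB20}. We will only use \emph{constant} $\lambda$, the
hardest part of the gap. There, all known algorithms take exponential time \cite{BGL17,WEM19}, the known quantum
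speedups are polynomial \cite{SOKB25}, and the low-degree likelihood ratio stays bounded up to degree linear
in $n$ \cite{KWB22}. For mixtures, a hard phase is predicted whenever $\lambda>\beta_c$ and
$\lambda^2\xi''(0)<1$ \cite{SBC20}. Such a $\lambda$ exists exactly when \eqref{eq:disc} holds.

\subsection{Summary of results}

We show that an algorithm for the model \emph{without} a spike can be used to find the spike.
\begin{description}
\item[Exponential-time lower bounds.] Suppose that recovering $x^*$ takes exponential time for some constant
$\lambda>\beta_c$. Then, in every discontinuous model, sampling takes exponential time on an interval
$(\beta_c-\delta,\beta_c+\delta)$. In pure spherical models this holds for all $\beta>\beta_c-\delta$, and the
ground state admits no subexponential approximation scheme. A version for pure Ising models with large $p$ also
covers all low temperatures.
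\item[An equivalence.] In pure spherical models, the optimal time exponent for approximating the ground state
equals the optimal time exponent for tensor PCA at its threshold. The usual hardness conjectures for these two
problems are supported by different evidence, namely overlap gaps and low-degree likelihood ratios. At the
threshold they turn out to be the same statement.
\item[Polynomial-time reductions.] Suppose only that recovery is impossible in polynomial time. Then no
polynomial-time sampler with inverse-polynomial error works on an interval $[0,\beta_c+\delta]$. In pure
spherical models, one can neither find the ground state nor sample at any fixed large $\beta$ in polynomial time.
\end{description}
Our results have three limitations. They do not reach down to $\bdyn$, which is the conjectured threshold. They say
nothing about the SK model. For Ising models with fixed small $p$, they only concern a neighborhood of $\beta_c$.

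The mechanism is as follows. Near $\beta_c$ the Gibbs measure has few clusters, and the cluster of a planted
spike looks like any other. A sampler therefore lands in it with probability $e^{-an}$, for a small $a$.
One instance of \eqref{eq:spiked} with larger $\lambda$ yields many noisy copies at the critical signal strength.
Reverse hypercontractivity shows that the sampler keeps a comparable success probability on these copies, although they
are correlated.

\begin{remark}
The closeness of planted and uniform instances near a threshold is an old theme
\cite{IN96,JP00,AC08,KZ09}. In particular, Juels and Peinado \cite{JP00} transfer hardness from the uniform to the
planted clique problem, which is the direction opposite to our lower bounds. Boosting a small success probability by
re-randomizing the instance is in the spirit of hardness self-amplification \cite{HS23}. Our treatment of
spherical models uses Subag's analysis of bands \cite{Sub17b,Sub24}.
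\end{remark}

\subsection{Notations}

Constants $c,C>0$ do not depend on $n$, and `w.h.p.' means with probability $1-o_n(1)$. We write
$W_{2,n}(\mu,\mu')^2=\inf\E\|x-x'\|^2/n$, the infimum being over couplings. We use the following standard facts.
With probability at least $1-e^{-n}$,
\begin{equation}\label{eq:regular}
|H_G(x)|\le Cn\quad\text{and}\quad\|\nabla H_G(x)\|\le C\sqrt n\qquad\text{for all }\|x\|\le\sqrt n .
\end{equation}
For $x'\sim\nu$ and fixed $x$, the overlap $R(x,x')$ is sub-Gaussian with variance proxy $1/n$. Finally, for
probability measures $\pi,\pi'$ and an event $A$,
\begin{equation}\label{eq:entropy}
\pi(A)\log\frac1{\pi'(A)}\le\KL(\pi\|\pi')+\log2 .
\end{equation}

\section{Main results: I. Exponential-time lower bounds}

\subsection{Three computational problems}

Algorithms are randomized, return points of $S_n$, use real arithmetic at unit cost, and may depend on the fixed
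parameters of the problem. Our reductions call them as black boxes, so all statements hold equally for quantum
algorithms. The \emph{exponent} of a task is the infimum of the numbers $c$ such that some algorithm performs
it in time $O(e^{cn})$.

\begin{definition}
\begin{enumerate}
\item A \emph{$(\beta,\eps)$-sampler} takes $G$ as input, and the law $\mu^{\rm alg}_G$ of its output satisfies
$\E\,W_{2,n}(\mu_G^{\rm alg},\mu_{G,\beta})\le\eps$ for all large $n$. The exponent of this task is
$\cs(\beta,\eps)$, and $\cs(\beta)=\sup_{\eps>0}\cs(\beta,\eps)$.
\item An \emph{$E$-optimizer} takes $G$ as input and returns $\hat x$ with $H_G(\hat x)\ge En$ w.h.p.
The exponent of this task is $\co(E)$.
\item A \emph{$(\lambda,r)$-recovery algorithm} takes $Y$ from \eqref{eq:spiked} as input and returns $\hat x$ with
$\xi(R(\hat x,x^*))\ge\xi(r)$ w.h.p. The exponent of this task is $\crec(\lambda,r)$.
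\end{enumerate}
\end{definition}

Since $W_{2,n}^2\le4\,{\rm TV}$, lower bounds on $\cs$ apply to total variation samplers too. The theorems
below are unconditional. To draw conclusions about hardness we use one of two hypotheses on the model
\eqref{eq:spiked}.
\begin{description}
\item[Hypothesis E.] There is $\Lambda>\beta_c$ such that $\crec(\Lambda,r)>0$ for every $r>0$.
\item[Hypothesis P.] There is $\Lambda>\beta_c$ such that, for every $r>0$, no $(\Lambda,r)$-recovery algorithm runs in
polynomial time.
\end{description}

\subsection{Sampling near the critical temperature}

\begin{theorem}\label{thm:window}
Consider a discontinuous model, Ising or spherical. There exist $r_0,\eps_0>0$ with the following property.
For every $\Lambda>\beta_c$ there are $\eta_0,C>0$ such that
\[
\cs(\beta,\eps_0)\ \ge\ \crec(\Lambda,r_0)-C\,|\beta-\beta_c|\qquad\text{whenever }|\beta-\beta_c|\le\eta_0 .
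\]
\end{theorem}

\begin{corollary}\label{cor:window}
Under Hypothesis E, there are $c,\delta>0$ such that $\cs(\beta,\eps_0)\ge c$ for all
$\beta\in(\beta_c-\delta,\beta_c+\delta)$.
\end{corollary}

Thus replica symmetry does not suffice for efficient sampling. If $\bdyn<\beta_c$, a whole sub-interval of
$(\bdyn,\beta_c)$ is hard for every algorithm.

\subsection{Pure spherical models}

Let $\xi(t)=t^p$ with $p\ge3$, on the sphere. Let $q_c\in(0,1)$ be the unique root of
\begin{equation}\label{eq:qc}
-q_c-\log(1-q_c)=\frac{q_c^2}{p(1-q_c)} .
\end{equation}
It is known \cite{Sub17a,Sub23} that $\max_xH_G(x)/n\to E_\star$ in probability, and that
\begin{equation}\label{eq:Estar}
\beta_c^2=\frac1{p\,q_c^{p-2}(1-q_c)},\qquad E_\star=\frac{-\log(1-q_c)}{\beta_c\,q_c^{p/2}} .
\end{equation}
The best overlap that any estimator can achieve in \eqref{eq:spiked} tends to $\sqrt{q_c}$ as
$\lambda\downarrow\beta_c$ \cite{LML17,JLM20}.

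\begin{theorem}\label{thm:sphere}
Consider the pure spherical model with $p\ge3$.
\begin{enumerate}
\item[(a)] For all $\beta\ge\beta_c$, $\Lambda>\beta_c$ and $r<q_c$, we have $\cs(\beta)\ge\crec(\Lambda,r)$.
\item[(b)] Optimization and recovery have the same exponent:
\[
\sup_{E<E_\star}\co(E)\ =\ \sup_{\Lambda>\beta_c,\ r<\sqrt{q_c}}\crec(\Lambda,r).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sphere}
Under Hypothesis E, there are $c>0$, $\beta_1<\beta_c$ and $E_1<E_\star$ such that $\cs(\beta)\ge c$ for all
$\beta\ge\beta_1$, and $\co(E_1)\ge c$.
\end{corollary}

Part (b) shows that a hypothesis on tensor PCA cannot be avoided. Any proof that the ground state is exponentially
hard to approximate is also a proof that optimal recovery is exponentially hard at some constant $\Lambda$.

\subsection{Pure Ising models}

For pure Ising models, $\beta_c\le\sqrt{2\log2}$, and $\beta_c\to\sqrt{2\log2}$ as $p\to\infty$ \cite{Tal00}.

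\begin{theorem}\label{thm:ising}
Consider the pure Ising model with $p\ge3$. Let $\beta>0$, $b=\min(\beta,\beta_c)$ and $\Lambda\ge12$. Then
\[
\min\{\cs(\beta),\co(b)\}\ \ge\ \crec(\Lambda,1/2)-\frac{\Lambda+b}{\Lambda-b}\Big(\log2-\frac{b^2}2\Big).
\]
Moreover $\cs(\beta)\le\log2$ for all $\beta$, and $\cs(\beta)\le\beta^2/2$ for $\beta<\beta_c$.
\end{theorem}

\begin{corollary}\label{cor:ising}
Let $\mathsf c_\infty(\Lambda)=\liminf_{p\to\infty}\crec(\Lambda,1/2)$.
\begin{enumerate}
\item[(a)] If $\mathsf c_\infty(12)>0$, there are $c>0$ and $\beta_1<\sqrt{2\log2}$ such that, for all large $p$,
$\cs(\beta)\ge c$ for all $\beta\ge\beta_1$.
\item[(b)] If $\mathsf c_\infty(\Lambda)\ge\log2$ for all $\Lambda$, then
$\lim_{p\to\infty}\cs(\beta)=\min(\beta^2/2,\log2)$ for every $\beta>0$.
\end{enumerate}
\end{corollary}

The assumption in (b) says that exhaustive search is asymptotically optimal for tensor PCA of large order. It
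is an analogue of the strong exponential time hypothesis, and is stronger than Hypothesis E. The conclusion is that
rejection sampling is asymptotically optimal at every temperature. Corollaries \ref{cor:window},
\ref{cor:sphere} and \ref{cor:ising} follow at once from the theorems.

\section{Main results: II. Polynomial-time reductions}

The reductions behind the previous section make exponentially many calls, with a small exponent. The next two
theorems make polynomially many, and so only require Hypothesis P to give hardness.

\begin{theorem}\label{thm:poly}
Consider a discontinuous model, Ising or spherical, and let $\delta>0$. Suppose that a polynomial-time algorithm,
given $G$ and $\beta$, has output law $\mu^{\rm alg}_{G,\beta}$ with
\[
\sup_{0\le\beta\le\beta_c+\delta}\E\,\|\mu^{\rm alg}_{G,\beta}-\mu_{G,\beta}\|_{\rm TV}\le n^{-6}
\]
for all large $n$. Then for every $\Lambda>\beta_c$ there is a polynomial-time $(\Lambda,r_0)$-recovery algorithm,
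with $r_0$ as in Theorem \ref{thm:window}.
\end{theorem}

This is the kind of guarantee that simulated annealing achieves for the SK model on compact subsets of the
replica-symmetric phase \cite{HLY26,DHMR26}. For pure spherical models, a single temperature and constant accuracy are enough.

\begin{theorem}\label{thm:poly-sphere}
Consider the pure spherical model with $p\ge3$. There is $\beta_0=\beta_0(p)$ such that each of the following
yields a polynomial-time $(\Lambda,1/5)$-recovery algorithm for every $\Lambda>\beta_c$:
\begin{enumerate}
\item[(a)] a polynomial-time algorithm that, with probability at least $1/2$, returns a point within distance
$\sqrt n/2$ of a global maximizer of $H_G$;
\item[(b)] a polynomial-time $(\beta,1/30)$-sampler, for some $\beta\ge\beta_0$.
\end{enumerate}
\end{theorem}

\section{Properties of the planted model, and the reduction}\label{sec:reduction}

We use two laws on pairs $(G,x)$. Under the \emph{random} law $\P_\beta$, the disorder $G$ is standard Gaussian
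and $x\sim\mu_{G,\beta}$. Under the \emph{planted} law $\Q_\lambda$, the pair is $(Y,x^*)$ from \eqref{eq:spiked}.
With respect to the product of the Gaussian measure and $\nu$, their densities are
\begin{equation}\label{eq:densities}
\frac{e^{\beta H_G(x)}}{Z_\beta(G)}\qquad\text{and}\qquad e^{\lambda H_G(x)-n\lambda^2/2}.
\end{equation}
Both laws are invariant under the symmetry group of $S_n$, acting on $x$ and $G$ together. This group consists of
the sign changes for the cube and the orthogonal maps for the sphere. It acts transitively.

The central quantity is the free energy of a cap,
\begin{equation}\label{eq:psi}
\psi_{\lambda,r}(G,x)=\log\int_{|R(x,x')|\ge r}e^{\lambda H_G(x')-n\lambda^2/2}\,\nu(\de x').
\end{equation}
It is $\lambda\sqrt n$-Lipschitz in $G$. By symmetry, its conditional law given $x$ does not depend on $x$, under
either $\P_\beta$ or $\Q_\lambda$. By \eqref{eq:densities}, every algorithm $\ALG$ satisfies
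\begin{equation}\label{eq:key}
\Q_\lambda\big(|R(\ALG(Y),x^*)|\ge r\big)=\E\,\exp\psi_{\lambda,r}\big(G,\ALG(G)\big),
\end{equation}
where $G$ on the right is standard Gaussian. We call this number the \emph{$(\lambda,r)$-hitting probability} of
$\ALG$. The identity lets us bound it using only the behavior of $\ALG$ on inputs with no spike.

\begin{lemma}\label{lem:sampler}
If $\P_\beta(\psi_{\lambda,r}(G,x)\ge-an)\ge4/5$, then every $(\beta,\eps)$-sampler has
$(\lambda,r-10\eps)$-hitting probability at least $e^{-an}/2$.
\end{lemma}

\begin{proof}
Given $G$, couple the output $\hat x$ optimally with $x\sim\mu_{G,\beta}$. By Markov's inequality,
$\|\hat x-x\|\le10\eps\sqrt n$ with probability at least $9/10$. In that case
$\psi_{\lambda,r-10\eps}(G,\hat x)\ge\psi_{\lambda,r}(G,x)$, since the first cap contains the second. Now use
\eqref{eq:key}.
\end{proof}

A small hitting probability could come entirely from rare instances. The next lemma removes this difficulty.

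\begin{lemma}\label{lem:borell}
Let $W,Z$ be independent standard Gaussian vectors and $\rho\in(0,1)$. Let $f$ take values in $[0,1]$, with
$\E f(W)\ge s$. Then, with probability at least $1-1/n$ over $W$,
\[
h(W):=\E_Zf\big(\rho W+\sqrt{1-\rho^2}\,Z\big)\ge(s/n)^{1/(1-\rho)} .
\]
\end{lemma}

\begin{proof}
Borell's reverse hypercontractive inequality \cite{Bor82} (see also \cite{MORSS06}) states that
$\E[g(W)h(W)]\ge\|g\|_{1-\rho}\|f\|_{1-\rho}$ for nonnegative $f$ and $g$. Since $f^{1-\rho}\ge f$, we have
$\|f\|_{1-\rho}\ge s^{1/(1-\rho)}$. Let $g$ be the indicator of the event $A=\{h<(s/n)^{1/(1-\rho)}\}$.
Then $(s/n)^{1/(1-\rho)}\ge\E[gh]\ge(s\,\P(A))^{1/(1-\rho)}$, so $\P(A)\le1/n$.
\end{proof}

The reduction is Algorithm \ref{alg:reduction}. For $0<\lambda<\Lambda$ it uses the constants
\begin{equation}\label{eq:K}
\Lambda_1=\frac{\Lambda+\lambda}2,\qquad\Lambda_2=\sqrt{\Lambda^2-\Lambda_1^2},\qquad
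\rho=\frac{\lambda}{\Lambda_1},\qquad K=\frac1{1-\rho}=\frac{\Lambda+\lambda}{\Lambda-\lambda}.
\end{equation}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Data $Y$ with signal strength $\Lambda$, an algorithm $\ALG$, parameters $\lambda<\Lambda$ and $s\in(0,1]$.}
Draw a standard Gaussian $Z$, and set $Y_1=(\Lambda_1Y+\Lambda_2Z)/\Lambda$,\ \ $Y_2=(\Lambda_2Y-\Lambda_1Z)/\Lambda$\;
\For{$i=1,\dots,M:=\lceil n(n/s)^K\rceil$}{
Draw a standard Gaussian $Z_i$ and a uniformly random symmetry $O_i$ of $S_n$\;
Set $G_i=\rho Y_1+\sqrt{1-\rho^2}\,Z_i$ and $\hat x_i=O_i^{-1}\ALG(O_iG_i)$\;
}
\Return{a maximizer of $H_{Y_2}$ over $\{\pm\hat x_1,\dots,\pm\hat x_M\}$}\;
\caption{{\sc Recovering the spike}}\label{alg:reduction}
\end{algorithm}

\begin{proposition}\label{prop:reduction}
Suppose that $\ALG$ has $(\lambda,r)$-hitting probability at least $s$. Then w.h.p.\ the output $\hat x$ of
Algorithm \ref{alg:reduction} satisfies
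\[
\xi(R(\hat x,x^*))\ \ge\ \xi(r)-\frac2{\Lambda_2}\sqrt{\frac{2\log(4nM)}n}.
\]
Consequently:
\begin{enumerate}
\item[(a)] If $\ALG$ runs in time $O(e^{cn})$ and $s\ge e^{-an-o(n)}$, then $\crec(\Lambda,r')\le c+Ka$ for every $r'$
such that $\xi(r')<\xi(r)-(2/\Lambda_2)\sqrt{2Ka}$.
\item[(b)] If $\ALG$ runs in polynomial time and $s\ge n^{-C}$, there is a polynomial-time $(\Lambda,r')$-recovery
algorithm for every $r'<r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition on $x^*$. Then $Y_j=\Lambda_j\varphi(x^*)+W_j$, with $W_1,W_2$ independent standard Gaussians, and
$G_i=\lambda\varphi(x^*)+\rho W_1+\sqrt{1-\rho^2}Z_i$. Let $f(w)$ be the probability, over $O$ and the internal
randomness of $\ALG$, that
\[
\big|R\big(O^{-1}\ALG(O(\lambda\varphi(x^*)+w)),\,x^*\big)\big|\ge r .
\]
Since $Ox^*\sim\nu$, we have $\E f(W)\ge s$ whatever the value of $x^*$. By Lemma \ref{lem:borell}, w.h.p.\ over
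$W_1$ each round succeeds with probability at least $(s/n)^K$. The rounds are independent given $W_1$. Hence
w.h.p.\ one of the $2M$ candidates has overlap at least $r$ with $x^*$.

The candidates are independent of $W_2$, and $H_{Y_2}(x)=\Lambda_2n\,\xi(R(x,x^*))+H_{W_2}(x)$. With probability at
least $1-1/n$, every candidate has $|H_{W_2}(x)|\le\sqrt{2n\log(4nM)}$. Comparing the output with the good
candidate gives the displayed bound. For (a), run the algorithm with $s=e^{-a'n}$ and let $a'\downarrow a$. Part (b) is
immediate.
\end{proof}

\section{Analysis near the critical temperature and proof of Theorems \ref{thm:window}, \ref{thm:poly} and \ref{thm:ising}}

\subsection{The cluster of the spike}

Let the model be discontinuous. By \eqref{eq:disc} we can fix $r,\kappa,\delta_0>0$ such that
\begin{equation}\label{eq:r}
(\beta_c+\delta_0)^2\,|\xi(t)|\le(1-\kappa)\,t^2/2\qquad\text{for all }|t|\le r .
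\end{equation}
We set $r_0=r/4$ and $\eps_0=r/20$. Under $\Q_\lambda$, the likelihood ratio of $Y$ with respect to the Gaussian
measure is $L_\lambda=Z_\lambda(Y)e^{-n\lambda^2/2}$. We split it according to the overlap with the spike:
\[
L_\lambda=A_\lambda+B_\lambda,\qquad B_\lambda=\exp\psi_{\lambda,r}(Y,x^*).
\]

\begin{lemma}\label{lem:cluster}
If $\lambda\le\beta_c+\delta_0$, then $\E_{\Q_\lambda}A_\lambda\le\kappa^{-1/2}$. If in addition $\lambda>\beta_c$,
then $B_\lambda\ge1$ w.h.p.\ under $\Q_\lambda$.
\end{lemma}

\begin{proof}
Integrating over $W$, and using \eqref{eq:r} and the sub-Gaussianity of $R=R(x^*,x')$,
\[
\E_{\Q_\lambda}A_\lambda=\int_{|R|<r}e^{n\lambda^2\xi(R)}\,\nu(\de x')\le\int e^{(1-\kappa)nR^2/2}\,\nu(\de x')\le\kappa^{-1/2}.
\]
Let $\lambda>\beta_c$, so that $F(\lambda)<\lambda^2/2$. By Gaussian concentration of $\log Z_\lambda$, there is
$a>0$ such that the event $\{L_\lambda\ge e^{-an}\}$ has Gaussian probability at most $e^{-2an}$ for large $n$.
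Therefore
\[
\Q_\lambda(L_\lambda\le e^{an})\le e^{-an}+e^{an}\cdot e^{-2an}.
\]
Since $A_\lambda\le n$ w.h.p., we get $B_\lambda\ge e^{an}-n$ w.h.p.
\end{proof}

\subsection{Proof of Theorem \ref{thm:window}}

Let $0<\eta\le\min\{\delta_0,(\Lambda-\beta_c)/2\}$, let $|\beta-\beta_c|\le\eta$, and put $\lambda=\beta_c+\eta$.

We first compare $\P_\beta$ with $\Q_\lambda$. The functions $F_n$ are convex and converge to $F$, which equals
$\beta^2/2$ on $[0,\beta_c]$. Hence $\liminf_nF_n'(\beta)\ge\min(\beta,\beta_c)\ge\beta-\eta$, and
$F(\beta)\ge\beta^2/2-\eta^2/2$. By \eqref{eq:densities}, and since $0\le\lambda-\beta\le2\eta$,
\begin{align*}
\frac1n\KL(\P_\beta\|\Q_\lambda)&=\frac{\lambda^2}2-F_n(\beta)-(\lambda-\beta)F_n'(\beta)\\
&\le\frac{(\lambda-\beta)^2}2+\frac{\eta^2}2+(\lambda-\beta)\eta+o_n(1)\ \le\ \frac92\eta^2+o_n(1).
\end{align*}
By Lemma \ref{lem:cluster}, the median of $\psi_{\lambda,r}$ under $\Q_\lambda$ is nonnegative for large $n$.
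Gaussian concentration, conditionally on $x^*$, gives
$\Q_\lambda(\psi_{\lambda,r}<-10\lambda\eta n)\le e^{-50\eta^2n}$. By \eqref{eq:entropy}, the same event has
$\P_\beta$-probability at most $1/10$ for large $n$.

Lemma \ref{lem:sampler} now shows that any $(\beta,\eps_0)$-sampler has $(\lambda,r/2)$-hitting probability at least
$e^{-10\lambda\eta n}/2$. The constants $K$ and $1/\Lambda_2$ in \eqref{eq:K} are bounded uniformly in $\eta$.
So, for $\eta$ below some $\eta_0$, Proposition \ref{prop:reduction}(a) applies with $a=10\lambda\eta$ and
$r'=r/4$. It yields $\crec(\Lambda,r_0)\le\cs(\beta,\eps_0)+C\eta$. Take $\eta=|\beta-\beta_c|$, or let
$\eta\downarrow0$ if $\beta=\beta_c$. \qed

\subsection{Proof of Theorem \ref{thm:poly}}

The idea is to tune the signal strength so that the cluster of the spike has weight of order one. The instance is
then polynomially close to a random one, and yet the cluster is visible to the sampler.

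Fix $\lambda>\beta_c$ with $\lambda<\min\{\Lambda,\beta_c+\delta,\beta_c+\delta_0\}$, and let $\lambda_j=j\lambda/n$ for
$0\le j\le n$. Couple all the laws $\Q_u$, $0\le u\le\lambda$, by using the same $(W,x^*)$. Then
\[
\log B_u=\log\int_{|R|\ge r}\exp\Big\{uH_W(x')+u^2n\big(\xi(R)-\tfrac12\big)\Big\}\,\nu(\de x'),
\qquad R=R(x^*,x').
\]
On the event \eqref{eq:regular} for $W$, this is a $Cn$-Lipschitz function of $u$. It is nonpositive at $u=0$, and
w.h.p.\ nonnegative at $u=\lambda$ by Lemma \ref{lem:cluster}. So w.h.p.\ some $j$ has $|\log B_{\lambda_j}|\le C$.
By the same lemma and Markov's inequality, w.h.p.\ $A_{\lambda_j}\le n^2$ for all $j$. Hence, for large $n$,
\[
\sum_{j=0}^n\Q_{\lambda_j}(\mathcal E_j)\ge\frac12,\qquad
\mathcal E_j=\big\{|\log B_{\lambda_j}|\le C,\ A_{\lambda_j}\le n^2\big\}.
\]
On $\mathcal E_j$ we have $L_{\lambda_j}\le2n^2$. Also, $\mu_{Y,\lambda_j}$ gives mass
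$B_{\lambda_j}/L_{\lambda_j}\ge c/n^2$ to the cap $\{|R|\ge r\}$. The error of the sampler on this event is controlled
by a change of measure:
\[
\E_{\Q_{\lambda_j}}\Big[\mathbf 1\{L_{\lambda_j}\le2n^2\}\,\|\mu^{\rm alg}_{Y,\lambda_j}-\mu_{Y,\lambda_j}\|_{\rm TV}\Big]\le2n^2\cdot n^{-6}.
\]
Let $\ALG$ act as follows on an input $Y$ with signal strength $\lambda$. It picks $j$ uniformly, replaces $Y$ by
$(j/n)Y+\sqrt{1-j^2/n^2}\,Z$ with $Z$ standard Gaussian, and runs the sampler at inverse temperature $\lambda_j$.
Its $(\lambda,r)$-hitting probability is at least
\[
\frac1{n+1}\cdot\frac c{2n^2}-\frac2{n^4}\ \ge\ \frac{c'}{n^3}.
\]
Proposition \ref{prop:reduction}(b) concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:ising}}

Let $0<E<b$, and suppose that $\ALG$ returns a point with $H_G\ge En$ with probability at least $1/2$. A
$b$-optimizer has this property. So does a $(\beta,\eps)$-sampler with $\eps$ small enough. To see this, fix
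$E<E'<u<b$. Then
\[
\mu_{G,\beta}(H_G\le E'n)\le e^{(\beta-u)E'n}\,Z_u/Z_\beta ,
\]
which is exponentially small w.h.p.\ because $F(\beta)\ge F(u)+u(\beta-u)$. The claim follows from
\eqref{eq:regular} and the coupling used in Lemma \ref{lem:sampler}.

Keeping only the term $x'=x$ in \eqref{eq:psi} gives $\psi_{E,1}(G,x)\ge EH_G(x)-nE^2/2-n\log2$. By \eqref{eq:key}, the
$(E,1)$-hitting probability of $\ALG$ is at least $e^{-an}/2$, with $a=\log2-E^2/2$. Since $\Lambda\ge12$ and $E<1.18$,
the constants in \eqref{eq:K} satisfy $K<1.22$ and $\Lambda_2>9.9$. So $(2/\Lambda_2)\sqrt{2Ka}<1/2$, and
Proposition \ref{prop:reduction}(a) applies with $r'=1/2$. Letting $E\uparrow b$ proves the lower bound.

Enumeration gives $\cs(\beta)\le\log2$. For $\beta<\beta_c$ and $\theta>0$, draw $x\sim\nu$ repeatedly and accept it with
probability $\min\{1,e^{\beta(H_G(x)-(\beta+\theta)n)}\}$. Comparing $Z_\beta$ with $Z_{\beta+u}$ for small $u>0$, as above,
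shows that $\mu_{G,\beta}(H_G>(\beta+\theta)n)\to0$ in probability. So the accepted point has total variation
error $o_n(1)$, and the acceptance probability is $e^{-(\beta^2/2+\beta\theta)n-o(n)}$ w.h.p. Let $\theta\downarrow0$. \qed

\section{Pure spherical models: Proof of Theorems \ref{thm:sphere} and \ref{thm:poly-sphere}}

Throughout this section $\xi(t)=t^p$, $S_n$ is the sphere, and $H=H_G$. We will show that a band around a near
ground state carries essentially the whole partition function, at every $\beta\ge\beta_c$ simultaneously. At
$\beta=\beta_c$ this makes the right side of \eqref{eq:key} large.

\subsection{Free energy of bands}

For fixed $\sigma\in S_n$, and $u\in S_n$ orthogonal to $\sigma$, expand the polynomial $H$ as
\begin{equation}\label{eq:band}
\beta H\big(\sqrt q\,\sigma+\sqrt{1-q}\,u\big)=\beta q^{p/2}H(\sigma)+\beta q^{(p-1)/2}\sqrt{1-q}\,\la\nabla H(\sigma),u\ra+\widehat H(u).
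\end{equation}
The centered Gaussian process $\widehat H$ is independent of $(H(\sigma),\nabla H(\sigma))$. Its covariance is
$n\,\hat\xi_{\beta,q}(R(u,u'))$, where
\[
\hat\xi_{\beta,q}(t)=\beta^2\sum_{k=2}^p\binom pk q^{p-k}(1-q)^kt^k .
\]
For $\beta\ge\beta_c$, choose $q_\beta\in[q_c,1)$ such that
\begin{equation}\label{eq:qbeta}
\beta^2q_\beta^{p-2}(1-q_\beta)^2=(1-q_c)/p .
\end{equation}
This is possible by \eqref{eq:Estar} and the intermediate value theorem, and we take $q_{\beta_c}=q_c$. Write
$\hat\xi_\beta=\hat\xi_{\beta,q_\beta}$, and define
\[
\TAP(\beta)=\beta q_\beta^{p/2}E_\star+\tfrac12\log(1-q_\beta)+\tfrac12\hat\xi_\beta(1).
\]

\begin{lemma}\label{lem:scalar}
We have $q_c>3/5$ and $\TAP(\beta_c)=\beta_c^2/2$. For all $\beta\ge\beta_c$, we have $F(\beta)\le\TAP(\beta)$ and
$\hat\xi_\beta(1)<1/2$.
\end{lemma}

\begin{proof}
Write $q=q_\beta$ and $\ell=-\log(1-q_c)$, and let $m=\frac{q_c(1-q)}{q(1-q_c)}\in(0,1]$. From
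\eqref{eq:qc}, \eqref{eq:Estar} and \eqref{eq:qbeta} we obtain
\[
m^2\beta^2q^p=\beta_c^2q_c^p=\ell-q_c,\qquad\beta q^{p/2}E_\star=\frac\ell m,\qquad\beta^2pq^{p-1}(1-q)=\frac{q_c}m .
\]
Since $\hat\xi_\beta(1)=\beta^2(1-q^p-pq^{p-1}(1-q))$, it follows that
\begin{equation}\label{eq:TAP}
\TAP(\beta)=\frac{\beta^2(1-q^p)}2+\frac12\log(1-q)+\frac{2\ell-q_c}{2m}.
\end{equation}
At $\beta=\beta_c$ we have $m=1$, and this equals $\beta_c^2/2$. The Crisanti--Sommers formula \cite{Tal06,Che13},
evaluated at the measure $m\delta_0+(1-m)\delta_q$, gives the upper bound
\[
F(\beta)\le\frac12\Big[\beta^2\big(1-(1-m)q^p\big)+\frac1m\log\frac{1-q+mq}{1-q}+\log(1-q)\Big].
\]
The first logarithm equals $\ell$, and $m\beta^2q^p=(\ell-q_c)/m$. So the right side coincides with \eqref{eq:TAP}.

Next let $g(t)=\sum_{k\ge0}t^k/(k+2)$, so that \eqref{eq:qc} reads $(1-q_c)g(q_c)=1/p$. The function
$(1-t)g(t)=\frac12-\sum_{k\ge1}\frac{t^k}{(k+1)(k+2)}$ is decreasing, and its value at $3/5$ is $0.351\ldots>1/3$.
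Hence $q_c>3/5$.

Put $y=(1-q_c)/q_c\ge(1-q)/q$. By \eqref{eq:qbeta}, and since $\binom p{k+1}\le\frac{p-2}3\binom pk$ for $k\ge2$,
\[
\hat\xi_\beta(1)\le\frac{1-q_c}p\sum_{k=2}^p\binom pky^{k-2}\le\frac{(p-1)(1-q_c)}2\sum_{j\ge0}\Big(\frac{(p-2)y}3\Big)^j .
\]
It therefore suffices to show that $(p-1)(1-q_c)+(p-2)y/3<1$. Substituting $p(1-q_c)=1/g(q_c)$, this becomes
$1+3t<g(t)(2+4t-3t^2)$ at $t=q_c$. The right side is $1+\frac83t+\frac13t^2+\frac25t^3+\cdots$, and all further
coefficients $\frac2{k+2}+\frac4{k+1}-\frac3k$ are positive. So it is enough that $t+\frac65t^2>1$, which holds for
$t>3/5$.
\end{proof}

The bound $\hat\xi_\beta(1)<1/2$ puts the band in the second moment regime. There, lower deviations of the free energy are
extremely unlikely. The argument is Talagrand's \cite[Section 2.2]{Tal11}.

\begin{lemma}\label{lem:tail}
Let $\widehat H$ be as in \eqref{eq:band} with $q=q_\beta$. Let $V\subseteq\sigma^\perp$ be a fixed subspace of
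dimension at least $n-3$, and let $\widehat Z$ be the average of $e^{\widehat H}$ over $S_n\cap V$. Then, for all large
$n$ and all $t\ge0$,
\[
\P\big(\log\widehat Z\le n\hat\xi_\beta(1)/2-t\big)\le Ce^{-ct^2}.
\]
\end{lemma}

\begin{proof}
Let $X=\widehat Z/\E\widehat Z$, viewed as a function of the standard Gaussian vector defining $\widehat H$. Then
$\log X$ is convex. Also $\|\nabla\log X\|^2$ is the average of $n\hat\xi_\beta(R)$ over two independent samples from
the Gibbs measure of $\widehat H$. Since $|\hat\xi_\beta(R)|\le aR^2$ with $a=\hat\xi_\beta(1)<1/2$, sub-Gaussianity
gives
\[
\E\big[X^2(1+\|\nabla\log X\|^2)\big]\le\E_R\big[(1+anR^2)e^{anR^2}\big]\le C,
\]
where $R$ is the overlap of two uniform points of $S_n\cap V$. By the Paley--Zygmund and Markov inequalities, there is $C'$ such
that the set $A=\{X\ge1/2,\ \|\nabla\log X\|\le C'\}$ has probability at least $c$. By convexity,
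$\log X\ge-\log2-C'\,{\rm dist}(\,\cdot\,,A)$. Gaussian concentration of the distance to $A$ finishes the proof.
\end{proof}

For $\sigma,w\in S_n$ and $\delta>0$, define
\[
D_{\beta,\delta}(\sigma,w)=\big\{x\in S_n:\ |R(x,\sigma)-\sqrt{q_\beta}|\le\delta,\ \ |R(x,w)-\sqrt{q_\beta}\,R(\sigma,w)|\le\delta\big\}.
\]

\begin{lemma}\label{lem:uniform}
Fix $\beta\ge\beta_c$ and $\delta>0$. W.h.p., simultaneously for all $\sigma,w\in S_n$,
\[
\frac1n\log\int_{D_{\beta,\delta}(\sigma,w)}e^{\beta H(x)}\,\nu(\de x)\ \ge\ \TAP(\beta)-\beta q_\beta^{p/2}\Big(E_\star-\frac{H(\sigma)}n\Big)-\delta .
\]
\end{lemma}

\begin{proof}
Write $q=q_\beta$, and let $\eps>0$ be small. First fix $\sigma$ and $w$, and condition on $(H(\sigma),\nabla H(\sigma))$.
Choose a subspace $V$ of dimension $n-3$ orthogonal to $\sigma$, $w$ and $\nabla H(\sigma)$. On $V$ the linear term in
\eqref{eq:band} vanishes. By Lemma \ref{lem:tail}, with probability $1-Ce^{-c\eps^2n^2}$, the average of
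$e^{\beta H}$ over $\sqrt q\,\sigma+\sqrt{1-q}\,(S_n\cap V)$ is at least
\[
\exp\big\{\beta q^{p/2}H(\sigma)+n\hat\xi_\beta(1)/2-\eps n\big\}.
\]
A union bound makes this hold for all pairs $(\sigma,w)$ in an $\eps\sqrt n$-net of $S_n$, whose size is at most $(3/\eps)^n$.

Now thicken this sub-sphere. Consider the points $x=v+\sqrt{1-\|v\|^2/n}\,u$ with $u\in S_n\cap V$, $v\in V^\perp$ and
$\|v-\sqrt q\,\sigma\|\le\eps\sqrt n$. They form a set of $\nu$-measure at least $(1-q)^{n/2}e^{-C\eps n}$, on which $u$ is
uniform. Each is within distance $C\eps\sqrt n$ of $\sqrt q\,\sigma+\sqrt{1-q}\,u$. On the event \eqref{eq:regular},
moving to these points changes $H$ by at most $C\eps n$. Replacing $(\sigma,w)$ by an arbitrary pair within distance
$\eps\sqrt n$ changes $H(\sigma)$ by at most $C\eps n$, and all overlaps by at most $C\eps$. Taking $\eps$ small compared with $\delta$
proves the lemma.
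\end{proof}

\subsection{Proof of Theorem \ref{thm:sphere}(a)}

Fix $r<r'<q_c$, and let $\delta>0$ be small. Let $\sigma$ be a global maximizer of $H$, so that $H(\sigma)/n\to E_\star$.
By Lemma \ref{lem:uniform} and the bound $F(\beta)\le\TAP(\beta)$, w.h.p.
\[
\mu_{G,\beta}\big(D_{\beta,\delta}(\sigma,\sigma)\big)\ge e^{-2\delta n}.
\]
Take any $x$ in this set. Every $x'\in D_{\beta_c,\delta}(\sigma,x)$ satisfies
$R(x',x)\ge\sqrt{q_c}(\sqrt{q_\beta}-\delta)-\delta\ge r'$. Lemma \ref{lem:uniform} at $\beta_c$, with $w=x$, together with
$\TAP(\beta_c)=\beta_c^2/2$, gives $\psi_{\beta_c,r'}(G,x)\ge-2\delta n$. Hence, for large $n$,
\begin{equation}\label{eq:rare}
\P_\beta\big(\psi_{\beta_c,r'}\ge-2\delta n\big)\ge e^{-2\delta n}/2 .
\end{equation}

Under $\P_\beta$, the density of $G$ given $x$ is proportional to
$\exp\{-\|G\|^2/2+\beta H_G(x)-\log Z_\beta(G)\}$. Since $\log Z_\beta$ is convex, this law is $1$-strongly
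log-concave. So Lipschitz functions of $G$ obey Gaussian concentration under it \cite{Led01}. The conditional law of
$\psi_{\beta_c,r'}$ does not depend on $x$, and therefore
\[
\P_\beta\big(|\psi_{\beta_c,r'}-\E_{\P_\beta}\psi_{\beta_c,r'}|\ge tn\big)\le2e^{-t^2n/(2\beta_c^2)} .
\]
With \eqref{eq:rare}, this gives $\E_{\P_\beta}\psi_{\beta_c,r'}\ge-C\sqrt\delta\,n$. As $\delta$ is arbitrary,
$\psi_{\beta_c,r'}\ge-o(n)$ w.h.p.\ under $\P_\beta$. Choose $\eps$ with $r'-10\eps>r$. Lemma \ref{lem:sampler} and
Proposition \ref{prop:reduction}(a), with $a=0$, give $\crec(\Lambda,r)\le\cs(\beta,\eps)$. \qed

\subsection{Proof of Theorem \ref{thm:sphere}(b)}

\paragraph{From optimization to recovery.}
Fix $\Lambda>\beta_c$ and $r<r'<\sqrt{q_c}$. By Lemma \ref{lem:uniform}, w.h.p.\ every $\sigma$ satisfies
$\psi_{\beta_c,r'}(G,\sigma)\ge-\beta_cq_c^{p/2}(nE_\star-H(\sigma))-o(n)$. By \eqref{eq:key}, an $E$-optimizer with $E<E_\star$ has
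\begin{equation}\label{eq:opt-hit}
(\beta_c,r')\text{-hitting probability at least }e^{-\beta_c(E_\star-E)n-o(n)} .
\end{equation}
For $E$ close to $E_\star$, Proposition \ref{prop:reduction}(a) gives
$\crec(\Lambda,r)\le\co(E)+K\beta_c(E_\star-E)$. Let $E\uparrow E_\star$.

\paragraph{From recovery to optimization.}
Let $\mathsf c_*$ be the right side in (b). We use the replica-symmetric formula for the spiked model \cite{LML17,JLM20}. Writing
$\gamma$ for the standard Gaussian law and $\Q^Y_\Lambda$ for the law of $Y$, it states that
\begin{equation}\label{eq:RS}
\lim_{n\to\infty}\frac1n\KL(\Q^Y_\Lambda\|\gamma)=\frac12\max_{0\le q<1}\big\{\Lambda^2q^p+q+\log(1-q)\big\}.
\end{equation}
At $\Lambda=\beta_c$ the maximum is $0$, and is attained exactly at $0$ and $q_c$. So for $\Lambda>\beta_c$ the limit is at most
$\Delta:=(\Lambda^2-\beta_c^2)/2$, and the largest maximizer $q(\Lambda)$ tends to $q_c$ as $\Lambda\downarrow\beta_c$.
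Let $T=n^{-p/2}\,\E[(x^*)^{\otimes p}\,|\,Y]$. The left side of \eqref{eq:RS}, before the limit, is convex in $\Lambda^2$ with
derivative $\E\|T\|^2/2$. Hence
\begin{equation}\label{eq:T}
\limsup_{n\to\infty}\E\|T\|^2\le q(\Lambda)^p .
\end{equation}

\emph{Step 1: a nearly optimal estimator has nearly optimal energy.}
Fix a small $\theta>0$. We claim that if $r<\sqrt{q_c}$ is close enough to $\sqrt{q_c}$, and $\Lambda>\beta_c$ is close enough to
$\beta_c$, then the output $\hat x$ of any $(\Lambda,r)$-recovery algorithm satisfies, for large $n$,
\begin{equation}\label{eq:step1}
\Q_\Lambda\Big(\max_\pm H_Y(\pm\hat x)\ge(E_\star-\theta)n\Big)\ge\frac12 .
\end{equation}
To prove this we compare $\hat x$ with a second, inefficient estimator. Let $\tilde x$ be the output of Algorithm
\ref{alg:reduction} with $\lambda=\beta_c$, when $\ALG$ returns an exact maximizer. By \eqref{eq:opt-hit} we may take
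$M=e^{o(n)}$, and then $R(\tilde x,x^*)^p\ge r^p$ w.h.p. Up to sign, $\tilde x$ maximizes $H_{G_i}$ for some $i$. Here
\[
G_i=(\beta_c/\Lambda)\,Y+\sqrt{1-\beta_c^2/\Lambda^2}\,Z_i'
\]
with $Z_i'$ standard Gaussian, and w.h.p.\ \eqref{eq:regular} holds for all the $Z_i'$. So w.h.p.
\[
\max_\pm H_Y(\pm\tilde x)\ge\max_xH_Y(x)-C\sqrt\Delta\,n .
\]
Under $\gamma$, the event $\{\max_xH_Y(x)<(E_\star-\theta/2)n\}$ has probability at most $e^{-\theta^2n/9}$. By
\eqref{eq:entropy}, it has $\Q_\Lambda$-probability at most $1/10$ when $\Delta$ is small.

Let $\hat U=n^{-p/2}\hat x^{\otimes p}$ and $\tilde U=n^{-p/2}\tilde x^{\otimes p}$. These unit tensors are independent of $x^*$ given
$Y$, so $\E\la\hat U+\tilde U,T\ra\ge2r^p-o_n(1)$. By Cauchy--Schwarz, \eqref{eq:T} and the parallelogram law,
\[
\E\|\hat U-\tilde U\|^2\le4\big(1-r^{2p}/q(\Lambda)^p\big)+o_n(1).
\]
The right side is as small as we like. Thus, with probability $9/10$, the point $\hat x$ is within an arbitrarily small multiple of
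$\sqrt n$ of $\tilde x$ or $-\tilde x$. Since $H_Y$ is $C\sqrt n$-Lipschitz w.h.p., \eqref{eq:step1} follows.

\emph{Step 2: removing the spike.}
Run the recovery algorithm on a standard Gaussian input, and return the better of $\pm\hat x$. By \eqref{eq:step1} and
\eqref{eq:entropy}, this reaches energy $(E_\star-\theta)n$ with probability at least $s=e^{-3\Delta n}$. Given $G$, apply this
procedure to the inputs $G_i=\sqrt{1-\theta^2}\,G+\theta Z_i$, for $i\le M=\lceil n(n/s)^{2/\theta^2}\rceil$, with $Z_i$ independent standard
Gaussians. Return the output with the largest value of $H_G$.

We have $1-\sqrt{1-\theta^2}\ge\theta^2/2$. So by Lemma \ref{lem:borell}, w.h.p.\ some round reaches energy $(E_\star-\theta)n$ for
$G_i$. If $\Delta$ is small compared with $\theta^2$, then $M\le e^{n/2}$, and w.h.p.\ all the $Z_i$ satisfy \eqref{eq:regular}. The
output of that round then has $H_G\ge(E_\star-C\theta)n$. We conclude that
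\[
\co(E_\star-C\theta)\le\crec(\Lambda,r)+6\Delta/\theta^2\le\mathsf c_*+6\Delta/\theta^2 .
\]
Let $\Lambda\downarrow\beta_c$, and then $\theta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm:poly-sphere}}

We need the estimate of Lemma \ref{lem:uniform} with an error $O(\log n)$ in place of $\delta n$. It is enough to have it at the highest
critical points of $H$ on the sphere. For $J>0$, let $\mathcal C_J$ be the set of critical points $\sigma$ with
$|H(\sigma)-nE_\star|\le J\log n$.

\begin{lemma}\label{lem:kacrice}
For every $J$ there is $C$ such that, w.h.p., $\psi_{\beta_c,\sqrt{q_c}}(G,\sigma)\ge-C\log n$ for all $\sigma\in\mathcal C_J$.
\end{lemma}

\begin{proof}
Let $\widehat Z(\sigma)$ be the average of $e^{\widehat H}$ over $S_n\cap\sigma^\perp$, for $(\beta,q)=(\beta_c,q_c)$. Call $\sigma$ \emph{bad} if
$\log\widehat Z(\sigma)<n\hat\xi_{\beta_c}(1)/2-\log n$. For fixed $\sigma$ this event is independent of $(H(\sigma),\nabla H(\sigma))$. By Lemma
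\ref{lem:tail} it has probability at most $Ce^{-c\log^2n}$.

We count the bad points of $\mathcal C_J$ with the Kac--Rice formula \cite{AW09,ABC13}. At a fixed point, $e=H(\sigma)/n$ has law $\mathsf N(0,1/n)$.
The Riemannian gradient is independent of $e$, with law $\mathsf N(0,pI_{n-1})$. The Riemannian Hessian is
\[
\sqrt{p(p-1)(n-1)/n}\ \big(X-z_eI\big),\qquad z_e=e\sqrt{\frac{pn}{(p-1)(n-1)}},
\]
where $X$ is a GOE matrix of size $n-1$ with limiting spectrum $[-2,2]$, independent of $e$ and of the gradient. The sphere has area
$n^{O(1)}(2\pi\mathrm e)^{n/2}$. By Cauchy--Schwarz, the expected number of bad points in $\mathcal C_J$ is at most
\[
n^{C}e^{-c\log^2n}\sup_{|e-E_\star|\le J\log n/n}\big(\mathrm e\,(p-1)\big)^{n/2}\exp(-ne^2/2)\,\big(\E\det(X-z_eI)^2\big)^{1/2}.
\]
Let $\Omega(z)$ be the integral of $\log|z-t|$ against the semicircle law. Since $E_\star>2\sqrt{(p-1)/p}$ \cite{ABC13}, the number $z_e$ stays
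bounded away from $[-2,2]$. Bound $t\mapsto\log|z_e-t|$ from above by a smooth function $\ell$ with bounded derivatives that agrees with it near $[-2,2]$.
The statistic ${\rm tr}\,\ell(X)$ is sub-Gaussian with variance proxy $O(1)$, and has mean $n\Omega(z_e)+O(1)$ \cite{PS11}. Hence
$\E\det(X-z_eI)^2\le C\exp(2n\Omega(z_e))$. The supremum above is therefore at most $n^{C}\exp(n\Theta(E_\star))$, where
\[
\Theta(E)=\frac12+\frac12\log(p-1)-\frac{E^2}2+\Omega\Big(E\sqrt{\tfrac p{p-1}}\Big).
\]
This is the annealed complexity of critical points, and $\Theta(E_\star)=0$ \cite{ABC13,Sub17a}. So w.h.p.\ $\mathcal C_J$ contains no bad point.

At a critical point the linear term in \eqref{eq:band} vanishes. The set $\{\sqrt{q_c}\le R(x,\sigma)\le\sqrt{q_c}+1/n\}$ has $\nu$-measure at least
$n^{-C}(1-q_c)^{n/2}$. On the event \eqref{eq:regular}, moving its points to overlap exactly $\sqrt{q_c}$ changes $H$ by $O(1)$. So if
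$\sigma\in\mathcal C_J$ is not bad, then
\[
\psi_{\beta_c,\sqrt{q_c}}(G,\sigma)\ge n\big(\TAP(\beta_c)-\beta_c^2/2\big)-C\log n=-C\log n. \qedhere
\]
\end{proof}

We now use two known results on pure spherical models.
\begin{enumerate}
\item[(i)] \cite{SZ17} There is $J=J(p)$ such that, for each fixed $k$, the $k$ highest critical points lie in $\mathcal C_J$ w.h.p.
\item[(ii)] \cite[Theorem 1]{Sub17b} For large $\beta$, the Gibbs measure concentrates on thin bands around the highest critical points, at an overlap
that tends to $1$ as $\beta\to\infty$. In particular, for $\beta\ge\beta_0(p)$ there is $k$ such that, for large $n$, with $\P_\beta$-probability at least
$9/10$, $|R(x,\sigma)|\ge0.99$ for one of the $k$ highest critical points $\sigma$.
\end{enumerate}
In case (a), (i) shows that the output $\hat x$ is within $\sqrt n/2$ of $\mathcal C_J$ with probability $1/2-o_n(1)$. In case (b), couple
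$\hat x$ with $x\sim\mu_{G,\beta}$ so that $\|\hat x-x\|\le\sqrt n/3$ with probability $9/10$. By (i) and (ii), with probability $4/5-o_n(1)$ we have
\[
\min_\pm\|\hat x\pm\sigma\|\le(1/3+\sqrt{0.02})\sqrt n<\sqrt n/2\qquad\text{for some }\sigma\in\mathcal C_J .
\]
Since $\sqrt{q_c}>3/4$, in both cases the cap $\{|R(\hat x,\cdot)|\ge1/4\}$ contains the cap $\{|R(\sigma,\cdot)|\ge\sqrt{q_c}\}$. By Lemma
\ref{lem:kacrice} and \eqref{eq:key}, the algorithm has $(\beta_c,1/4)$-hitting probability at least $n^{-C}$. Proposition
\ref{prop:reduction}(b) completes the proof. \qed

\begin{thebibliography}{MORSS06}
\small
\bibitem[ABC13]{ABC13} A. Auffinger, G. Ben Arous, and J. \v{C}ern\'y, \emph{Random matrices and complexity of spin glasses}, Comm. Pure Appl. Math. 66 (2013).
\bibitem[AC08]{AC08} D. Achlioptas and A. Coja-Oghlan, \emph{Algorithmic barriers from phase transitions}, FOCS 2008.
\bibitem[AMS23]{AMS23} A. El Alaoui, A. Montanari, and M. Sellke, \emph{Sampling from mean-field Gibbs measures via diffusion processes}, preprint 2023; Probab. Math. Phys. 6 (2025).
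\bibitem[AMS25]{AMS25} A. El Alaoui, A. Montanari, and M. Sellke, \emph{Shattering in pure spherical spin glasses}, Comm. Math. Phys. (2025).
\bibitem[AW09]{AW09} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.
\bibitem[BB20]{BB20} M. Brennan and G. Bresler, \emph{Reducibility and statistical-computational gaps from secret leakage}, COLT 2020.
\bibitem[BGL17]{BGL17} V. Bhattiprolu, V. Guruswami, and E. Lee, \emph{Sum-of-squares certificates for maxima of random tensors on the sphere}, RANDOM 2017.
\bibitem[BKW20]{BKW20} A. Bandeira, D. Kunisky, and A. Wein, \emph{Computational hardness of certifying bounds on constrained PCA problems}, ITCS 2020.
\bibitem[Bor82]{Bor82} C. Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. 180 (1982).
\bibitem[Cel24]{Cel24} M. Celentano, \emph{Sudakov--Fernique post-AMP, and a new proof of the local convexity of the TAP free energy}, Ann. Probab. 52 (2024).
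\bibitem[Che13]{Che13} W.-K. Chen, \emph{The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models}, Electron. J. Probab. 18 (2013).
\bibitem[Che19]{Che19} W.-K. Chen, \emph{Phase transition in the spiked random tensor with Rademacher prior}, Ann. Statist. 47 (2019).
\bibitem[DHMR26]{DHMR26} H. Du, B. Huang, S. Mohanty, and A. Rajaraman, \emph{Sampling from the Sherrington--Kirkpatrick model up to criticality}, arXiv:2610.17717.
\bibitem[GJK25]{GJK25} D. Gamarnik, A. Jagannath, and E. K{\i}z{\i}lda\u{g}, \emph{Shattering in the Ising $p$-spin glass model}, Probab. Theory Related Fields (2025).
\bibitem[GJW24]{GJW24} D. Gamarnik, A. Jagannath, and A. Wein, \emph{Hardness of random optimization problems for Boolean circuits, low-degree polynomials, and Langevin dynamics}, SIAM J. Comput. 53 (2024).
\bibitem[GK21]{GK21} D. Gamarnik and E. K{\i}z{\i}lda\u{g}, \emph{Computing the partition function of the Sherrington--Kirkpatrick model is hard on average}, Ann. Appl. Probab. 31 (2021).
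\bibitem[HLY26]{HLY26} Z. Hou, J. Liu, and Y. Yu, \emph{Simulated annealing and weak Poincar\'e inequalities with inverse-polynomial accuracy for the Sherrington--Kirkpatrick model}, arXiv:2610.09882.
\bibitem[HMP24]{HMP24} B. Huang, A. Montanari, and H. T. Pham, \emph{Sampling from spherical spin glasses in total variation via algorithmic stochastic localization}, preprint, 2024.
\bibitem[HMRW24]{HMRW24} B. Huang, S. Mohanty, A. Rajaraman, and D. X. Wu, \emph{Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses}, preprint, 2024.
\bibitem[HS23]{HS23} S. Hirahara and N. Shimizu, \emph{Hardness self-amplification: simplified, optimized, and unified}, STOC 2023.
\bibitem[HS25]{HS25} B. Huang and M. Sellke, \emph{Tight Lipschitz hardness for optimizing mean field spin glasses}, Comm. Pure Appl. Math. 78 (2025).
\bibitem[HSS15]{HSS15} S. Hopkins, J. Shi, and D. Steurer, \emph{Tensor principal component analysis via sum-of-squares proofs}, COLT 2015.
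\bibitem[IN96]{IN96} R. Impagliazzo and M. Naor, \emph{Efficient cryptographic schemes provably as secure as subset sum}, J. Cryptology 9 (1996).
\bibitem[JLM20]{JLM20} A. Jagannath, P. Lopatto, and L. Miolane, \emph{Statistical thresholds for tensor PCA}, Ann. Appl. Probab. 30 (2020).
\bibitem[JP00]{JP00} A. Juels and M. Peinado, \emph{Hiding cliques for cryptographic security}, Des. Codes Cryptogr. 20 (2000).
\bibitem[JVV86]{JVV86} M. Jerrum, L. Valiant, and V. Vazirani, \emph{Random generation of combinatorial structures from a uniform distribution}, Theoret. Comput. Sci. 43 (1986).
\bibitem[Kun24]{Kun24} D. Kunisky, \emph{Optimality of Glauber dynamics for general-purpose Ising model sampling and free energy approximation}, SODA 2024.
\bibitem[KWB22]{KWB22} D. Kunisky, A. Wein, and A. Bandeira, \emph{Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio}, in Mathematical Analysis, its Applications and Computation, Springer, 2022.
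\bibitem[KZ09]{KZ09} F. Krzakala and L. Zdeborov\'a, \emph{Hiding quiet solutions in random constraint satisfaction problems}, Phys. Rev. Lett. 102 (2009).
\bibitem[Led01]{Led01} M. Ledoux, \emph{The concentration of measure phenomenon}, AMS, 2001.
\bibitem[LML$^+$17]{LML17} T. Lesieur, L. Miolane, M. Lelarge, F. Krzakala, and L. Zdeborov\'a, \emph{Statistical and computational phase transitions in spiked tensor estimation}, ISIT 2017.
\bibitem[LS25]{LS25} S. Li and T. Schramm, \emph{Some easy optimization problems have the overlap-gap property}, COLT 2025.
\bibitem[LSS26]{LSS26} H. Lee, J. S. Sandhu, and J. Shi, \emph{Potential Hessian ascent IV: Sampling the Sherrington--Kirkpatrick model at $\beta<1$}, arXiv:2609.30590.
\bibitem[MORSS06]{MORSS06} E. Mossel, R. O'Donnell, O. Regev, J. Steif, and B. Sudakov, \emph{Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality}, Israel J. Math. 154 (2006).
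\bibitem[MR14]{MR14} A. Montanari and E. Richard, \emph{A statistical model for tensor PCA}, NeurIPS 2014.
\bibitem[MS25]{MS25} E. Ma and T. Schramm, \emph{Polynomial-time sampling despite disorder chaos}, preprint, 2025.
\bibitem[Ope26]{Ope26} OpenAI, \emph{A spectral gap throughout the high-temperature Sherrington--Kirkpatrick phase}, preprint, 2026.
\bibitem[Pan14]{Pan14} D. Panchenko, \emph{The Parisi formula for mixed $p$-spin models}, Ann. Probab. 42 (2014).
\bibitem[PS11]{PS11} L. Pastur and M. Shcherbina, \emph{Eigenvalue distribution of large random matrices}, AMS, 2011.
\bibitem[SBC$^+$20]{SBC20} S. Sarao Mannelli, G. Biroli, C. Cammarota, F. Krzakala, P. Urbani, and L. Zdeborov\'a, \emph{Marvels and pitfalls of the Langevin algorithm in noisy high-dimensional inference}, Phys. Rev. X 10 (2020).
\bibitem[SOKB25]{SOKB25} A. Schmidhuber, R. O'Donnell, R. Kothari, and R. Babbush, \emph{Quartic quantum speedups for planted inference}, SODA 2025.
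\bibitem[Sub17a]{Sub17a} E. Subag, \emph{The complexity of spherical $p$-spin models: a second moment approach}, Ann. Probab. 45 (2017).
\bibitem[Sub17b]{Sub17b} E. Subag, \emph{The geometry of the Gibbs measure of pure spherical spin glasses}, Invent. Math. 210 (2017).
\bibitem[Sub23]{Sub23} E. Subag, \emph{The free energy of spherical pure $p$-spin models: computation from the TAP approach}, Probab. Theory Related Fields 186 (2023).
\bibitem[Sub24]{Sub24} E. Subag, \emph{Free energy landscapes in spherical spin glasses}, Duke Math. J. 173 (2024).
\bibitem[SZ17]{SZ17} E. Subag and O. Zeitouni, \emph{The extremal process of critical points of the pure $p$-spin spherical spin glass model}, Probab. Theory Related Fields 168 (2017).
\bibitem[Tal00]{Tal00} M. Talagrand, \emph{Rigorous low-temperature results for the mean field $p$-spins interaction model}, Probab. Theory Related Fields 117 (2000).
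\bibitem[Tal06]{Tal06} M. Talagrand, \emph{Free energy of the spherical mean field model}, Probab. Theory Related Fields 134 (2006).
\bibitem[Tal11]{Tal11} M. Talagrand, \emph{Spin glasses: a challenge for mathematicians}, Springer, 2003; expanded as \emph{Mean field models for spin glasses}, Springer, 2011. The section number refers to the 2003 edition.
\bibitem[VV25]{VV25} N. Vafa and V. Vaikuntanathan, \emph{Symmetric perceptrons, number partitioning and lattices}, STOC 2025.
\bibitem[WEM19]{WEM19} A. Wein, A. El Alaoui, and C. Moore, \emph{The Kikuchi hierarchy and tensor PCA}, FOCS 2019.
\bibitem[ZSSJ26]{ZSSJ26} L. Zhou, N. Shutty, M. Sellke, and S. P. Jordan, \emph{Gibbs sampling in the shattered phase by decoded quantum interferometry}, arXiv:2609.40345.
\end{thebibliography}

\end{document}
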